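\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\af{\mathfrak{a}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\kf{\mathfrak{k}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\qf{\mathfrak{q}}
\def\sfr{\mathfrak{s}}
\def\uf{\mathfrak{u}}
\def\zf{\mathfrak{z}}

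\title[The multiplicity bound]
{An algebraic proof of the multiplicity bound for real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E45, 43A85}
\keywords{Real spherical space, Harish-Chandra module, coinvariants}

\begin{document}

\begin{abstract}
For a real spherical space $G/H$, Kr\"otz and Schlichtkrull bounded the
dimension of the space of $H$-fixed distribution vectors of a Harish-Chandra
module in terms of its Jacquet module. We give a short proof of their bound
which uses no differential equations and no estimates of matrix coefficients.
It rests on the fact that surjectivity is an open condition for linear maps
between finite dimensional spaces. The spherical subrepresentation theorem
follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$ and
minimal parabolic subgroup $P=MAN$. We consider a closed subgroup $H$ for
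which $PH$ is open in $G$, so that $G/H$ is {\it real spherical}.
Let $V$ be a Harish-Chandra module and $V^\infty$ its smooth completion.
Kr\"otz and Schlichtkrull \cite{KS} proved, for $\hf$ algebraic, that
\begin{equation}\label{weak}
\dim\Hom_H(V^\infty,\C)\le\dim(V/\bar\nf V)^{M\cap H},
\end{equation}
where $\bar\nf$ is opposite to $\nf$. Their main theorem,
\cite[Thm.~3.2]{KS}, is the finer inequality
\begin{equation}\label{strong}
\dim\Hom_H(V^\infty,\C)\le\dim(V/\bar\qf_1V)^{L\cap K\cap H}.
\end{equation}
Here $Q=LU\supset P$ is the parabolic subgroup attached to $G/H$ in
\cite{KKS}, and $\bar\qf_1=(\lf\cap\hf)+\bar\uf$. The aim of this paper is to
prove (\ref{strong}) by linear algebra.

For symmetric spaces the finiteness of the left side is due to van den Ban
\cite{vdB}. Kobayashi and Oshima \cite[Thm.~2.4]{KO} gave a different bound
for all real spherical spaces, using boundary values of hyperfunctions.
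Under a stronger hypothesis on $H$, Aizenbud, Gourevitch and Minchenko
\cite{AGM} derived finiteness from the theory of holonomic systems. The proof
of (\ref{strong}) in \cite{KS} filters the invariant functionals by the growth
of their matrix coefficients and bounds each step by means of an ordinary
differential equation. Radial parts and the theory of regular singularities
are then needed to show that the filtration is separated.

We argue as follows. There is a one-parameter subgroup $a_t$ of $A$ along
which the conjugates $\hf_t=\Ad(a_t)\hf$ approach $\bar\qf_1$. Write
$V=E\oplus\bar\qf_1V$. We show that
\begin{equation}\label{key}
V=E+\hf_tV\qquad(t\gg0),
\end{equation}
by reducing this to the surjectivity of one linear map between finite
dimensional spaces, a map which is surjective in the limit. The translate by
$a_t$ of an $H$-invariant functional is therefore determined by its
restriction to $E$, and (\ref{strong}) follows. Apart from basic structure
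theory of $G$ and the density of $V$ in $V^\infty$, the only result used is
Hilbert's Nullstellensatz. The proof also gives (\ref{weak}) when $\hf$ is not
algebraic.

The two lemmas on which the proof is based are known, and we prove them for
completeness. The contraction in Lemma~\ref{contract} is that of
\cite[Lemma~5.9]{KKSS}. Lemma~\ref{CO} is the filtered form of the
Casselman--Osborne lemma \cite{CO}, and its proof is the usual argument with
associated varieties (cf.~\cite{Y}). Perturbation in a fixed filtration degree
occurs in \cite[Lemma~5.5]{KS}, where it serves to set up the differential
equations. The results closest to (\ref{key}) are those of Aizenbud,
Gourevitch, Kr\"otz and Liu \cite[Sect.~4]{AGKL} and of Aizenbud and
Gourevitch \cite{AG}: if $\hf$ and $K$ are in general position, then $V$ is
finitely generated over $\U(\hf)$ and its $\hf$-homology is finite
dimensional. The step which, to our knowledge, is new is that an exact
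complement of $\bar\qf_1V$ survives the perturbation. This yields the precise
bound and makes the analysis unnecessary.

In Section~\ref{subrep} we deduce the spherical subrepresentation theorem
\cite[Thm.~4.2]{KS}, which extends theorems of Casselman \cite{C} for groups
and of Delorme \cite{D} for symmetric spaces.

\section{Structure theory and a contraction}\label{str}

Real reductive groups are understood as in \cite[Ch.~VII]{Kn}. They include
the connected semi-simple groups with finite center. Lie algebras are denoted
by German letters. Let $\theta$ be the Cartan involution with fixed group $K$,
and $\gf=\kf+\sfr$ the Cartan decomposition. We take $\af\subset\sfr$ and
$M=Z_K(\af)$, and a bar denotes the image under $\theta$. Since $PH$ is open,
$$\gf=\pf+\hf.$$

Let $Q=LU\supset P$ be a parabolic subgroup with $\theta$-stable Levi part
$L$, and let $\lf_n$ be the sum of the non-compact simple ideals of $\lf$.
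Our only assumption on $Q$ is
\begin{equation}\label{hyp}
\lf_n\subset\hf.
\end{equation}
This holds for $Q=P$, where $\lf_n=0$. It also holds in the setting of
\cite{KS}, where $Q=LU$ is chosen with $\lf_n\subset\qf\cap\hf\subset\lf$ and
$\theta$ is chosen to preserve $L$. The local structure theorem of \cite{KKS},
which provides that particular $Q$, plays no role in our argument.

We set
$$\bar\qf_1=(\lf\cap\hf)\oplus\bar\uf,\qquad C=L\cap K\cap H.$$
The group $C$ is compact, contains $M\cap H$ and normalizes $\bar\qf_1$. All
root spaces of $\af$ in $\lf$ lie in $\lf_n$, so (\ref{hyp}) gives
\begin{equation}\label{incl}
\bar\nf\subset\lf_n+\bar\uf\subset\bar\qf_1.
\end{equation}

Fix $X\in\af$ on which the simple roots of $\lf$ vanish and the other simple
roots are negative. Then $L$ centralizes $X$. The operator $\ad X$ is
diagonalizable, with eigenvalues $\le0$ on $\qf$ and $>0$ on $\bar\uf$. Put
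$$a_t=\exp(tX),\qquad\hf_t=\Ad(a_t)\hf\qquad(t\ge0).$$

\begin{lemma}\label{contract}
There are linear maps $T_t:\bar\qf_1\to\hf_t$ such that
$\lim_{t\to\infty}T_tY=Y$ for all $Y\in\bar\qf_1$.
\end{lemma}

\begin{proof}
On $\lf\cap\hf$, which $\Ad(a_t)$ fixes pointwise, let $T_t$ be the identity.
On $\bar\uf$ we define $T_t$ on a basis of root vectors. Such a vector $Y$
satisfies $[X,Y]=cY$ with $c>0$. As $\gf=\qf+\hf$, we can fix $Y'\in\qf$ with
$Y+Y'\in\hf$. Set
$$T_tY=e^{-ct}\Ad(a_t)(Y+Y')=Y+e^{-ct}\Ad(a_t)Y'.$$
This lies in $\hf_t$, and it tends to $Y$ because $\Ad(a_t)Y'$ stays bounded.
\end{proof}

\section{The multiplicity bound}\label{mult}

Let $V$ be a Harish-Chandra module, that is, a finitely generated admissible
$(\gf,K)$-module. It is dense in its smooth completion $(\pi,V^\infty)$, and
$\Hom_H(V^\infty,\C)$ denotes the space of continuous $H$-invariant linear
forms on $V^\infty$.

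Choose a finite sum $V_0$ of $K$-isotypic components which generates $V$. It
is finite dimensional, and stable under $K$ and under the center $\Zc(\gf)$ of
the enveloping algebra $\U(\gf)$. Define
$$V_{n+1}=V_n+\gf V_n\qquad(n\ge0).$$
The spaces $V_n$ are finite dimensional and $K$-stable, and their union is
$V$. The short proof of the next lemma, which does not involve $H$, is given
in Section~\ref{filt}.

\begin{lemma}\label{CO}
There exists $d\ge0$ such that $V_{n+1}=V_d+\bar\nf V_n$ for all $n\ge d$.
In particular, $V=V_d+\bar\nf V$.
\end{lemma}

\begin{theorem}\label{main}
Let $H$ be a closed subgroup with $PH$ open, and let $Q\supset P$ satisfy
{\rm(\ref{hyp})}. Then for every Harish-Chandra module $V$,
\begin{align*}
\dim\Hom_H(V^\infty,\C)&\le\dim(V/\bar\qf_1V)^{L\cap K\cap H}\\
&\le\dim(V/\bar\nf V)^{M\cap H}<\infty.
\end{align*}
\end{theorem}

\begin{rmk}
Moderate growth is not used. One may replace $V^\infty$ by any smooth
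representation of $G$ which contains $V$ as a dense $(\gf,K)$-submodule.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{CO} the space $V/\bar\nf V$ is finite dimensional, and by
(\ref{incl}) it maps onto $V/\bar\qf_1V$. Since $M\cap H$ is a compact
subgroup of $C$, only the first inequality remains to be shown.

Let $E$ be a $C$-stable complement to $V_d\cap\bar\qf_1V$ in $V_d$. By
Lemma~\ref{CO} and (\ref{incl}),
\begin{equation}\label{compl}
V=E\oplus\bar\qf_1V.
\end{equation}
As $V_d$ is finite dimensional, we can fix $n\ge d$ with
$V_d\subset E+\bar\qf_1V_n$. Using Lemma~\ref{CO} and (\ref{incl}) once more,
we obtain
\begin{equation}\label{limit}
V_{n+1}=E+\bar\qf_1V_n.
\end{equation}

Consider the linear maps
$$\Phi_t:E\oplus(\bar\qf_1\otimes_\R V_n)\to V_{n+1},\qquad
(w,Y\otimes v)\mapsto w+(T_tY)v,$$
between two fixed finite dimensional spaces. By Lemma~\ref{contract} they
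converge as $t\to\infty$, and by (\ref{limit}) the limit is surjective. Hence
$\Phi_t$ is surjective for all large $t$. Fix such a $t$. Then
\begin{equation}\label{near}
V_{m+1}\subset E+\hf_tV_m
\end{equation}
holds for $m=n$.

Suppose that (\ref{near}) holds for some $m\ge n$. Both $\gf E$ and
$[\gf,\hf_t]V_m$ lie in $V_{m+1}$, and so
$$\gf V_{m+1}\subset\gf E+[\gf,\hf_t]V_m+\hf_t\gf V_m
\subset V_{m+1}+\hf_tV_{m+1}.$$
Therefore $V_{m+2}\subset V_{m+1}+\hf_tV_{m+1}\subset E+\hf_tV_{m+1}$. By
induction (\ref{near}) holds for all $m\ge n$, with the same $t$, and thus
\begin{equation}\label{all}
V=E+\hf_tV.
\end{equation}

Now let $\eta\in\Hom_H(V^\infty,\C)$. The continuous form
$\eta_t=\eta\circ\pi(a_t)^{-1}$ is invariant under $a_tHa_t^{-1}$. This group
has Lie algebra $\hf_t$, and it contains $C$ because $a_t$ centralizes $L$.
Hence $\eta_t$ vanishes on $\hf_tV$ and is $C$-invariant. If $\eta_t$ vanishes
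on $E$, then it vanishes on $V$ by (\ref{all}) and on $V^\infty$ by density,
so that $\eta=0$. The linear map
$$\Hom_H(V^\infty,\C)\to(E^*)^C,\qquad\eta\mapsto\eta_t|_E,$$
is therefore injective. By the compactness of $C$ and (\ref{compl}), its
target has dimension $\dim E^C=\dim(V/\bar\qf_1V)^C$.
\end{proof}

\section{The subrepresentation theorem}\label{subrep}

We keep the assumptions of Theorem~\ref{main}. Since $C$ is compact, the
theorem has the following immediate consequence.

\begin{cor}\label{nonzero}
If $\Hom_H(V^\infty,\C)\ne0$, then $V/\bar\qf_1V$ carries a non-zero
$C$-invariant linear form.
\end{cor}

From here the deduction follows the lines of \cite[Sect.~4]{KS}. For a finite
dimensional representation $\tau$ of $\bar Q=L\bar U$ which is trivial on
$\bar U$, let $\Ind_{\bar Q}^G\tau$ be the $(\gf,K)$-module obtained by
unnormalized induction. Frobenius reciprocity \cite[Thm.~4.9]{HS} states that
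\begin{equation}\label{frob}
\Hom_{(\gf,K)}(V,\Ind_{\bar Q}^G\tau)\simeq
\Hom_{(\lf,L\cap K)}(V/\bar\uf V,\tau).
\end{equation}

\begin{theorem}
Suppose that $V$ is irreducible and $\Hom_H(V^\infty,\C)\ne0$. Then $V$ embeds
into $\Ind_{\bar Q}^G\tau$ for some irreducible finite dimensional
representation $\tau$ of $\bar Q$ which is trivial on $\bar U$ and satisfies
$$\Hom_{(\lf\cap\hf,\,L\cap K\cap H)}(\tau,\C)\ne0.$$
\end{theorem}

\begin{proof}
The $(\lf,L\cap K)$-module $F=V/(\lf_n+\bar\uf)V$ is finite dimensional by
(\ref{incl}) and Lemma~\ref{CO}. It therefore integrates to a representation
of $L$, on which the analytic subgroup $L_n$ with Lie algebra $\lf_n$ acts
trivially. As $V/\bar\qf_1V$ is a quotient of $F$, Corollary~\ref{nonzero}
provides a non-zero $(\lf\cap\hf,C)$-invariant linear form $\xi$ on $F$. In a
composition series $0=F_0\subset\dots\subset F_r=F$ for $L$, let $F_j$ be the
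first term on which $\xi$ is non-zero. Then $\xi$ induces a non-zero invariant
form on $\tau=F_j/F_{j-1}$.

We claim that $\tau$ is a quotient of $F$. We have $L=MAL_n$, because
$\lf=\mf+\af+\lf_n$ and $M$ meets each component of $L$
\cite[Prop.~7.33]{Kn}. So it is enough to regard $F$ as a module for
$M\times A$. As such it is the direct sum of the generalized $\af$-weight
spaces in its $M$-isotypic components. Within each summand all composition
factors are isomorphic. Hence every composition factor of $F$ is a quotient of
a summand, and thus of $F$.

It follows that the right side of (\ref{frob}) is non-zero. Since $V$ is
irreducible, any non-zero element of the left side is an embedding.
\end{proof}

\section{The Casselman--Osborne lemma}\label{filt}

It remains to prove Lemma~\ref{CO}.

\begin{proof}[Proof of Lemma \ref{CO}]
Let $S=\bigoplus_nS^n$ be the symmetric algebra of $\gf_\C$. With $V_{-1}=0$,
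the space $\gr V=\bigoplus_{n\ge0}V_n/V_{n-1}$ is a graded $S$-module, and
$V_n/V_{n-1}=S^nV_0$. If $u\in\U(\gf)$ has positive degree and preserves
$V_0$, then its symbol annihilates $V_0$ in $\gr V$. Since $S$ is commutative,
the symbol annihilates all of $\gr V$. This applies to the elements of $\kf$.
It also applies to the homogeneous $\gf$-invariants of positive degree in $S$,
since their symmetrizations lie in $\Zc(\gf)$.

Let $I\subset S$ be the ideal generated by $\kf$, these invariants, and
$\bar\nf$. We identify $S$ with the polynomial functions on $\gf_\C$ by means
of a non-degenerate symmetric bilinear form on $\gf$ which is invariant under
$G$ and $\theta$. Let $Y\in\gf_\C$ be a common zero of $I$. Then
$$Y\in(\kf^\perp\cap\bar\nf^\perp)_\C=(\sfr\cap\bar\pf)_\C=\af_\C,$$
so $\ad Y$ is diagonalizable. It is also nilpotent, because the invariants
$\Tr((\ad Y)^k)$ vanish for all $k\ge1$. Hence $Y$ lies in the center $\zf$ of
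$\gf_\C$. The elements of $\zf$ are invariants of degree one, so $Y\perp\zf$.
As the form is non-degenerate on $\zf$, we conclude that $Y=0$.

By the Nullstellensatz there exists $d$ with $S^{n+1}\subset I$ for all
$n\ge d$. The generators of $I$ are homogeneous, and all except those from
$\bar\nf$ annihilate $\gr V$. Therefore $S^{n+1}V_0=\bar\nf S^nV_0$, that is,
$$V_{n+1}=V_n+\bar\nf V_n\qquad(n\ge d).$$
Induction on $n$ gives $V_{n+1}=V_d+\bar\nf V_n$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
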